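# Vanishing of Casson-type instanton invariants in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zentner proved that the signed count of projectively flat $U(2)$ connections with odd first Chern class vanishes on a negative definite four-manifold with $b_1=1$. We prove this for $U(r)$, for every $r$ and every first Chern class coprime to $r$. In rank two we also remove the hypotheses of flatness and $b_1=1$: all Donaldson invariants below the energy of the first reducible vanish. The higher rank proof uses long cyclic covers, on which a suitably balanced spin$^c$ structure gives every reducible $PU(r)$ monopole stratum negative dimension after cutting down.

## 1. Introduction

Throughout, $X$ is a closed, connected, oriented smooth four-manifold with $b^+(X)=0$. Put $m=b_2(X)$ and $b_1=b_1(X)$. Give $H=H^2(X;\mathbb Z)/\text{torsion}$ the positive form $\langle u,u'\rangle=-u\cdot u'$. By Donaldson's theorem [D], $H$ is the standard lattice $\mathbb Z^m$.

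Let $E\to X$ be a Hermitian bundle of rank $r\ge2$. Let $w=(w_1,\dots,w_m)\in H$ be the image of $c_1(E)$, and put $v=w/r$. Define
$$\kappa=\kappa(E)=\Big(c_2(E)-\frac{r-1}{2r}c_1(E)^2\Big)[X],\qquad 
\Delta=\Delta(E)=\min_{0<k<r,\ u\in H-kv}\ \frac{r|u|^2}{2k(r-k)} .$$
Then $\Delta>0$ exactly when $w$ is *coprime to* $r$, meaning $\gcd(r,w_1,\dots,w_m)=1$.

Call $E$ *subcritical* if $0\le\kappa<\Delta$. The Uhlenbeck compactification of its instanton moduli space then contains no reducibles. So there are Donaldson invariants $I_E(z)$, where $z$ is a product of $\mu$-classes of total degree
$$d=4r\kappa+(r^2-1)(b_1-1).$$
We recall the definition in §2. If $b_1=1$ and $\kappa=0$, the instantons are projectively flat and $d=0$. The integer $\lambda(X,E)=I_E(1)$ is the *Casson-type invariant*.

### Previous results

Teleman [T] introduced these invariants in rank two and asked whether they carry differential-topological information. Vanishing results in the presence of embedded spheres or connected sum decompositions are in [T] and in Lobb–Zentner [LZ]. The best general result I know is the following.

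**Theorem (Zentner [Z1]).** *If $r=2$, $b_1=1$, $\kappa=0$ and $w\notin 2H$, then $\lambda(X,E)=0$.*

Its proof, following a suggestion of Teleman, uses the $PU(2)$ monopole cobordism of Pidstrigach–Tyurin and Okonek–Teleman. For $b^+>0$, low-degree vanishing theorems were obtained from that cobordism in [FKLM, FL].

Higher rank invariants were constructed by Kronheimer [K]. Zentner [Z2] proposed a $PU(r)$ monopole cobordism and described its reducible loci. Kool–Manschot–Thomas [KMT] give an algebraic version on projective surfaces, where $b^+>0$. These works give no vanishing theorem for definite manifolds.

### New results

**Theorem A.** *Let $b_1=1$. If $E$ has any rank $r\ge2$, $\kappa(E)=0$, and $w$ is coprime to $r$, then $\lambda(X,E)=0$.*

**Theorem B.** *Let $r=2$, let $b_1$ be arbitrary, and let $N$ be the number of odd coordinates of $w$. If $0\le\kappa<N/4$, then $I_E(z)=0$ for all $z$.*

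In rank two $\Delta=N/4$, and reducible ideal instantons exist whenever $\kappa\ge N/4$. So Theorem B covers the whole reducible-free range and answers Teleman's question there. Each of Theorems A and B contains Zentner's theorem.

**Theorem C.** *Let $r\ge2$ and $b_1$ be arbitrary. If $\kappa\geq 0$ and $\Delta\ge r(\kappa+b_1+r)$, then $I_E(z)=0$ for all $z$.*

Theorem A has a consequence that involves no gauge theory in its statement.

**Corollary D.** *Let $b_1=1$, let $r\ge3$ be odd, and let $c\in H^2(X;\mathbb Z)$ have image in $H$ coprime to $r$. Consider the representations $\rho:\pi_1X\to PU(r)$ whose obstruction to lifting to $SU(r)$ is $c \bmod r$. If all of them satisfy $H^1(\pi_1X;\operatorname{ad}\rho)=0$, then the number of their conjugacy classes is even.*

### Method

In rank two, a subcritical bundle does not split, so there are no reducible monopoles. For $r\ge3$ there are reducible strata consisting of a $U(k)$ monopole of negative charge together with an instanton. They can have large dimension and can occur at many Uhlenbeck levels.

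We cut down by requiring a component of the spinor to vanish at many points. This leaves one dangerous term in the dimension of a reducible stratum, linear in the spin$^c$ structure (§4). We control that term by balancing two choices of spin$^c$ coordinate against each other (§5). This works when $\Delta$ is large. Cyclic covers of prime degree $p$ multiply $\Delta$ by $p$ and preserve $\pm\lambda$ modulo $p$ (§6). No gluing theorem for monopoles is used.

## 2. Preliminaries

Fix a metric of volume one and a smooth connection on $\det E$, with curvature $F_{\det}$. For $\ell\ge0$ let $E_\ell$ be the bundle with the same rank and determinant as $E$ and with $\kappa(E_\ell)=\kappa-\ell$. Connections on $E_\ell$ always induce the fixed determinant connection.

Connections and spinors are of class $L^8_1\subset C^0$, and gauge transformations are of class $L^8_2$. We write $\mathcal B^*$ for the irreducible connections modulo determinant-one gauge transformations. A subscript $0$ denotes the trace-free part in the bundle factor.

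Suppose $E_\ell=E'\oplus E''$, where $E'$ has rank $k$ with $0<k<r$. Put $u=c_1(E')-kv$. Additivity of the Chern character gives
$$\kappa(E')+\kappa(E'')=\kappa-\ell-\frac{r|u|^2}{2k(r-k)}.\tag{1}$$

**Lemma 2.1.** *If $E$ is subcritical, every reducible connection on every $E_\ell$ satisfies $\|(F_A^+)_0\|_{L^2}^2\ge4\pi^2(\Delta-\kappa)$.*

*Proof.* By (1), one parallel summand has charge at most $-(\Delta-\kappa)/2$. Apply the Chern–Weil formula $8\pi^2\kappa=\|F_0^-\|^2-\|F_0^+\|^2$ to that summand. Its trace-free curvature is an orthogonal projection of $(F_A)_0$. ∎

We use four standard facts.

**(F1) Holonomy perturbations** ([K, §3]; see also [Z1, §§1.3–1.5]). There is a separable Banach space $\mathcal W$ whose elements $V$ define, for all $\ell$ at once, gauge-equivariant maps
$$A\mapsto V(A)\in C^0(\Lambda^+\otimes\mathfrak{su}(E_\ell))$$
with the following properties.

- The map is jointly smooth and is linear in $V$. It satisfies $\|V(A)\|_{C^0}\le\|V\|$, and its derivative in $A$ is bounded $C^0\to C^0$.
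- For irreducible $A$, the sections $V(A)$, $V\in\mathcal W$, are dense in $L^8$.
- If $A_i\to A$ in $C^0_{\rm loc}$ off a finite set, then $V(A_i)\to V(A)$ in $L^8$.

**(F2) Uhlenbeck compactness with bounded $F^+$** ([U1, U2], as used in the proof of [K, Proposition 3.5] and in [Z1, §2.5]). Let $A_i$ be connections on $E$ with $F^+_{A_i}$ bounded in $L^\infty$. After passing to a subsequence there are a finite set $Z$, an integer $\ell\ge|Z|$, and a connection $A$ on $E_\ell$, such that $A_i\to A$ weakly in $L^8_{1,\rm loc}$ under determinant-preserving bundle isomorphisms over $X\setminus Z$. If also $F^+_{A_i}\to F_A^+$ in $L^8_{\rm loc}$, then a further change of gauge makes the convergence strong.

**(F3) Index and orientation** ([D, K]). The operator $d_A^*\oplus d_A^+$ on $\mathfrak{su}(E)$ has index $d$. Its determinant line over the space of connections has an orientation invariant under determinant-one gauge transformations. We fix one.

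**(F4) Geometric representatives** ([KM, §2], [K], [DX, §2.1]). For $2\le h\le r$ and a connected closed oriented submanifold $\Sigma\subset X$, let $\mu_h(\Sigma)=c_h/[\Sigma]$, where $c_h$ is the rational Chern class of the universal $PU(r)$ bundle. Let $\nu$ be a compact tubular neighbourhood of $\Sigma$.

The class $\mu_h(\Sigma)$ has a representative $\mathcal V$ which is closed in $\mathcal B^*(\nu)$ and can be chosen transverse to any countable family of smooth maps from finite-dimensional manifolds. Its pull-backs by these maps are stratified. The top stratum is cooriented, rationally weighted, and of codimension $2h-\dim\Sigma$. All other strata have codimension at least two greater.

### The invariants

We allow monomials $z=\prod_i\mu_{h_i}(\Sigma_i)$ of degree $d$ in which each factor has $\dim\Sigma_i\le2$, or has $\dim\Sigma_i=3$ and $h_i=2$. In rank two this is the full usual algebra.

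Put the $\Sigma_i$ in general position and take thin neighbourhoods $\nu_i$. The submanifolds whose neighbourhoods contain a given point have total codimension at most four. At most two of them have $h_i>2$. Since $\deg\mu_h(\Sigma)=\operatorname{codim}\Sigma+2(h-2)$, we get
$$\sum_{i:\,y\in\nu_i}\deg\mu_{h_i}(\Sigma_i)\le4r-4\qquad\text{for every }y\in X.\tag{2}$$

Let $E$ be subcritical. For small generic $V$, the moduli spaces $M_\ell$ of solutions of $(F_A^+)_0=V(A)$ on $E_\ell$ are regular, and their elements are irreducible on each $\nu_i$ (see Lemma 3.4). For transverse representatives, (F2) and (2) show that $M_0\cap\bigcap_i\mathcal V_i$ is finite. Its weighted signed count is $I_E(z)$.

The usual one-parameter argument shows that this count is independent of the choices. The customary hypothesis $b^+>1$ serves only to exclude reducibles, which Lemma 2.1 does here.

## 3. Perturbed monopoles

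Let $E$ be subcritical. Choose a spin$^c$ structure $\mathfrak s$, with spinor bundles $S^\pm$ and a fixed spin$^c$ connection. Put
$$\xi=v+\tfrac12c_1(\mathfrak s)\in\mathbb Q^m .$$
Every vector in $v+(\frac12,\dots,\frac12)+\mathbb Z^m$ arises in this way. By the index theorem, the Dirac operator $D_A:\Gamma(S^+\otimes E)\to\Gamma(S^-\otimes E)$ has complex index
$$n=\frac r2\Big(\frac m4-|\xi|^2\Big)-\kappa.\tag{3}$$

### 3.1 Perturbations

Let $A$ be a connection on any Hermitian bundle $E'$, and let $\psi$ be a section of $S^+\otimes E'$. The subbundle *generated* by $\psi$ is the smallest parallel subbundle $G\subset E'$ with $\psi\in\Gamma(S^+\otimes G)$. Its fibres are spanned by parallel transports of components of $\psi$. Call $(A,\psi)$ *simple* if $G=E'$. This is an open condition, and a simple pair has trivial stabiliser.

Given a smooth path $c:[0,1]\to X$, choose a parallel frame of $TX$ along it. For $x,y$ in a small ball of $\mathbb R^4$ put
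$$c_{x,y}(t)=\exp_{c(t)}\big(tx+(1-t)y\big).$$
Identify $y$ and $x$ with the initial and final points of this path. Choose a bump function $\rho$ near $c(1)$ and a compactly supported smooth section $\phi$ of $(S^+)^*$ near $c(0)$. Define a continuous section of $E'$ by
$$T(A,\psi)(x)=\rho(x)\int \operatorname{Hol}_{c_{x,y}}(A)\big(\phi(y)\psi(y)\big)\,dy .$$

Let $c$ run through a countable $C^1$-dense set of paths, and the radius through small rational numbers. Let $\phi$ run through a bump function times the members of a local frame. After rescaling we obtain a sequence $T_1,T_2,\dots$, defined for all bundles at once, with the following properties.

1. Each $T_a$ is smooth, gauge-equivariant and complex linear in $\psi$, and $\|T_a\|_{C^0}\le\|\psi\|_{L^2}$. Its derivatives are bounded in terms of $C^0$ norms, independently of $A$.
2. The $T_a(A,\psi)$ take values in $G$, depend only on the restriction of $(A,\psi)$ to $G$, and span every fibre of $G$. Indeed, their multiples approximate every parallel transport of a component of $\psi$.
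3. If $(A_i,\psi_i)\to(A,\psi)$ in $C^0_{\rm loc}$ off a finite set $Z$, with $\psi_i$ uniformly bounded, then $T_a(A_i,\psi_i)\to T_a(A,\psi)$ almost everywhere and boundedly. Indeed, $(x,y)\mapsto c_{x,y}(t)$ is a submersion for each $t$, so almost every path misses $Z$. Dominated convergence applies.

For coefficients $\alpha_a\in C^0(S^-)$ and $\beta_{ab}\in C^0(\mathfrak{sl}(S^+))$, put
$$P(A)\psi=\sum_a\alpha_a\otimes T_a,\qquad Q(A,\psi)=\sum_{a,b}\big(\beta_{ab}\otimes T_aT_b^*+\beta_{ab}^*\otimes T_bT_a^*\big).$$
As in [K], give the coefficients a weighted $\ell^1$ norm. Choose the weight of the $i$th term to dominate that term and its first $i$ derivatives on the set $\|\psi\|_{C^0}\le i$. Then $P$ and $Q$ are smooth. Their derivatives are bounded $C^0\to C^0$, and hence compact $L^8_1\to L^8$.

Let $\mathcal P$ be a small ball in the separable Banach space of triples $(V,\alpha,\beta)$. We take it small enough that $|P(A)\psi|\le1$ and $|Q|\le\frac18$ whenever $\|\psi\|_{L^2}=1$.

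### 3.2 The equations

Use Clifford multiplication to identify $\Lambda^+\otimes\mathfrak u(E)$ with $\operatorname{Herm}_0(S^+)\otimes\operatorname{Herm}(E)$. Normalise it so that
$$D_A^*D_A=\nabla_A^*\nabla_A+F_A^++R,$$
where $R$ is a fixed bounded endomorphism. Let $\tau(\psi)$ be the orthogonal projection of $\psi\psi^*$ to $\operatorname{Herm}_0(S^+)\otimes\operatorname{Herm}(E)$.

Regard a vector $\psi$ of length one as a $2\times r$ matrix with singular values $\sigma_1,\sigma_2$. Subtracting the two partial traces from $\psi\psi^*$ gives
$$|\tau(\psi)_0|^2=1+\tfrac1{2r}-\big(\tfrac12+\tfrac1r\big)(\sigma_1^4+\sigma_2^4)\ge\tfrac14 .$$
This yields the properness inequality (compare [Z2])
$$\langle\tau(\psi)_0\psi,\psi\rangle=|\tau(\psi)_0|^2\ge\tfrac14|\psi|^4.\tag{4}$$

We use Kronheimer and Mrowka's blown-up variables $(A,\psi,s)$, with $\|\psi\|_{L^2}=1$ and $s\ge0$. Put $\Phi=\tau(\psi)+Q(A,\psi)$, and let $\operatorname{tr}$ be the trace over the bundle factor. On $E_\ell$ consider
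$$\begin{aligned}D_A\psi&=P(A)\psi,\\ F_A^+-\tfrac1rF_{\det}^+\otimes1&=s\big(\Phi-\tfrac1r\operatorname{tr}\Phi\otimes1\big)+\chi(s)V(A).\end{aligned}\tag{5}$$
Here $\chi:[0,\infty)\to[0,1]$ is smooth, $\chi(0)=1$, and $\chi(s)=0$ for $s\ge\varepsilon$. The number $\varepsilon$ is chosen below.

**Lemma 3.1.** *Solutions of (5) satisfy $s+\|\psi\|_{L^\infty}+\|F_A^+\|_{L^\infty}\le C$, with $C$ independent of $\ell$, $\chi$ and the perturbation.*

*Proof.* The integrated Weitzenböck formula and (4) give
$$\|\nabla_A\psi\|_{L^2}^2+s\big(\tfrac14\|\psi\|_{L^4}^4-\tfrac18\big)\le C.$$
Since $\|\psi\|_{L^4}\ge1$, this bounds $s$.

Put $f=(1+|\psi|^2)^{1/2}$, and pair the Weitzenböck formula with $f^{2a}\psi$ for $a\ge0$. We have $|df|\le|\nabla_A\psi|$ and
$$\operatorname{Re}\langle\nabla_A\psi,\nabla_A(f^{2a}\psi)\rangle\ge f^{2a}|\nabla_A\psi|^2,\qquad|\nabla_A(f^{2a}\psi)|\le(1+2a)f^{2a}|\nabla_A\psi| .$$
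The term containing $\tau(\psi)_0$ is nonnegative. All other zeroth-order coefficients are bounded, and $|D_A\psi|\le1$. Therefore
$$\int f^{2a}|\nabla_A\psi|^2\le C(1+a)\int f^{2a}|\nabla_A\psi|+C\int f^{2a+2}.$$
Absorbing the first term on the right and using the Sobolev inequality gives
$$\|f^{1+a}\|_{L^4}\le C(1+a)^2\|f^{1+a}\|_{L^2}.$$
Iteration with $1+a=1,2,4,\dots$ bounds $\|f\|_{L^\infty}$. The bound on $F_A^+$ now follows from (5). ∎

By Lemmas 2.1 and 3.1, we can choose $\varepsilon$ and shrink $\mathcal P$ so that
$$A\text{ is irreducible for every solution with }s\le\varepsilon.\tag{6}$$

**Lemma 3.2.** *Every sequence of solutions on $E$ has a subsequence converging modulo gauge, in $L^8_{1,\rm loc}(X\setminus Z)$, to a solution of (5) on some $E_\ell$, where $|Z|\le\ell$.*

*Proof.* Apply Lemma 3.1 and (F2), and arrange that $s_i$ converges. Elliptic estimates bound $\psi_i$ in $L^8_{1,\rm loc}(X\setminus Z)$. So a subsequence converges locally uniformly to some $\psi$. The uniform bound gives convergence in $L^8(X)$, and in particular $\|\psi\|_{L^2}=1$.

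By (F1) and property 3, the right sides of (5) converge in $L^8$ to the corresponding terms for the limit. Thus the limit solves (5) off $Z$. Since $\psi$ is bounded, it solves the Dirac equation weakly across $Z$, and so lies in $L^8_1(X)$. The last assertion of (F2) and the Dirac equation make the convergence strong. ∎

We also consider (5) on any Hermitian bundle $E'$ of rank $k<r$, with $s>0$ and the $V$ term omitted. We keep the coefficient $1/r$ and the fixed form $F_{\det}$, and allow all unitary connections and gauge transformations. Call these the *restricted equations*.

**Lemma 3.3.** *Let $(A,\psi,s)$ be a non-simple solution on $E_\ell$. Let $E'$ be the subbundle generated by $\psi$, let $k$ be its rank, and put $u=c_1(E')-kv$. Then $2\le k<r$, the restriction to $E'$ is a simple solution of the restricted equations, and*
$$\kappa(E')\le\kappa-\ell-\frac{r|u|^2}{2k(r-k)}.\tag{7}$$

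*Proof.* By (6), $\chi(s)=0$. By property 2, $P(A)\psi$ and $\Phi$ lie in the $E'$ block and depend only on the restriction to $E'$. This gives the restricted equations.

On the orthogonal complement $E''$, equation (5) says that $F^+$ is scalar. Hence $\kappa(E'')\ge0$, and (7) follows from (1). In particular $\kappa(E')<0$. Line bundles have $\kappa=0$, so $k\ge2$. ∎

### 3.3 Transversality

Let $\mathcal M_\ell$ be the space of simple solutions on $E_\ell$, modulo unitary automorphisms of constant determinant. Let $\mathcal M(E')$ be the moduli space of simple solutions of the restricted equations. In both cases the gauge group acts freely and the equations define a Fredholm section. The indices are
$$\dim\mathcal M_\ell=d+2n-1-(4r-2)\ell,\tag{8}$$
$$\dim\mathcal M(E')=4k\,\kappa(E')+k^2(b_1-1)+2n',\tag{9}$$
where $n'$ is the Dirac index on $E'$.

Suppose now that $n>0$, and write
$$n-1=rq+j,\qquad0\le j<r.$$
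Choose $q+j$ disjoint closed balls, disjoint from all the $\nu_i$. Trivialise $S^+$ on them, and let $\psi^1$ be the first component of $\psi$. Impose the following conditions.

- In each of the first $q$ balls, a *point condition*: $\psi^1$ vanishes at the centre. On a bundle of rank $k$ this has real codimension $2k$.
- In each of the other $j$ balls, a *determinant condition*: the values of $\psi^1$ at $r$ chosen distinct points, transported radially to the centre, are linearly dependent. We use this only in rank $r$. It is stratified by rank. The top stratum has real codimension two, and the others have codimension at least eight.

Evaluation of $\psi$ at distinct points is surjective, and the conditions are invariant under scaling $\psi$. So any subcollection defines a closed gauge-invariant set, stratified by submanifolds of the expected codimensions.

**Lemma 3.4.** *For a residual set of perturbations, the following hold.*

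(a) *All the spaces $M_\ell$, $\mathcal M_\ell$, $\partial\mathcal M_\ell=\{s=0\}$ and $\mathcal M(E')$ are regular. The last three are transverse to the strata of every subcollection of the applicable spinor conditions.*

(b) *Every connection occurring in $M_\ell$ or $\mathcal M_\ell$ is irreducible on $X$ and on each $\nu_i$.*

*Proof.* We first show that at every solution in question, the derivative in the perturbation variables alone has dense image.

At a simple pair, finitely many $T_a$ span every fibre. Varying $\alpha$ therefore gives all continuous sections in the Dirac equation. If $s>0$, varying $\beta$ gives all continuous variations of $\Phi$. The map $\Phi\mapsto\Phi-\frac1r\operatorname{tr}\Phi\otimes1$ is onto the trace-free part in rank $r$, and is invertible in rank $k<r$. At $s=0$, and for $M_\ell$, the connection is irreducible and we use (F1).

Restrict the equations to any submanifold of finite codimension in the configuration space. They remain Fredholm, and the density statement is unchanged. The total derivative has closed and dense image, so it is onto. The Sard–Smale theorem, applied to countably many problems, proves (a).

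For (b), choose $L$ embedded loops in $\nu_i$, or in $X$, which are disjoint except at a common base point. Their holonomies define a submersion from the space of connections to $PU(r)^L$. The tuples preserving a common proper subspace form a conjugation-invariant semialgebraic set of codimension at least $2(L-1)$. Stratify this set invariantly, and apply the previous paragraph to the preimages of its strata. For large $L$ the indices are negative, so generically there are no such solutions. ∎

## 4. A vanishing criterion

**Proposition 4.1.** *Let $E$ be subcritical. Suppose that some spin$^c$ structure has $n>0$ and satisfies*
$$\frac{2r-1}{2(r-k)}|u|^2+\langle\xi,u\rangle>2k\kappa+\frac{k^2}2b_1\qquad\text{for all }2\le k<r,\ u\in H-kv.\tag{10}$$
*Then $I_E(z)=0$ for all $z$.*

*Proof.* Fix a perturbation as in Lemma 3.4. Choose the representatives $\mathcal V_i$ one at a time, so that every subcollection is transverse to the $M_\ell$ and to all the cut-down strata of $\mathcal M_\ell$ and $\partial\mathcal M_\ell$.

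Let $\mathcal N\subset\mathcal M_0$ be the locus satisfying all the conditions $\mathcal V_i$ and all the spinor conditions. Their total codimension is $d+2n-2$. By (8), $\mathcal N$ is a one-manifold with boundary at $s=0$, and it meets only the top stratum of each condition.

We claim that $\mathcal N$ is compact. Take a limit on $E_\ell$ as in Lemma 3.2.

*Case 1: the limit is not simple.* Use the notation of Lemma 3.3 and put $\kappa'=\kappa(E')$. The limit satisfies every point condition whose centre is not in $Z$. The number $q'$ of these conditions satisfies
$$q'\ge q-\ell\ge \frac nr-1-\ell .$$
Formula (3) for $E'$, in which $\xi$ becomes $\xi+u/k$, gives
$$n'=\frac kr(n+\kappa)-\langle\xi,u\rangle-\frac{|u|^2}{2k}-\kappa'.$$
By (9), half the dimension of the regular cut-down space containing the restricted solution is
$$\begin{aligned}
&2k\kappa'+\tfrac{k^2}2(b_1-1)+n'-kq'\\
&\quad\le(2k-1)\kappa'+\tfrac kr\kappa+k+k\ell+\tfrac{k^2}2(b_1-1)-\langle\xi,u\rangle-\frac{|u|^2}{2k}\\
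&\quad\le\big(2k-1+\tfrac kr\big)\kappa-(k-1)\ell+k+\tfrac{k^2}2(b_1-1)-\langle\xi,u\rangle-\frac{2r-1}{2(r-k)}|u|^2 .
\end{aligned}$$
The last step uses (7) and the identity
$$\frac{(2k-1)r}{2k(r-k)}+\frac1{2k}=\frac{2r-1}{2(r-k)}.$$
Since $\kappa\ge0$ and $k\le k^2/2$, hypothesis (10) makes the dimension negative. So this case does not occur.

*Case 2: the limit is simple.* By Lemma 3.4(b), it is irreducible on each $\nu_i$. It therefore satisfies every condition whose support misses $Z$. By (2) and the inequality $2r\le4r-4$, each point of $Z$ releases conditions of total codimension at most $4r-4$. By (8), the limit lies in a regular space of dimension at most
$$1-(4r-2)\ell+(4r-4)\ell=1-2\ell .$$
Hence $\ell=0$ and $Z$ is empty. This proves that $\mathcal N$ is compact.

*Orientation.* Over irreducible connections, the configuration space is a bundle of complex projective spaces over $\mathcal B^*\times[0,\infty)$. Modulo compact operators, the linearisation of (5) is the direct sum of the instanton operator, a complex linear operator, and the zero map on $\mathbb R\,\partial_s$. Thus (F3) orients $\mathcal M_0$. The spinor conditions have complex coorientations. So $\mathcal N$ is oriented, with locally constant weights from the $\mathcal V_i$.

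*The boundary.* The boundary of $\mathcal N$ lies over the finite set $M_0\cap\bigcap\mathcal V_i$. Fix $[A]$ in this set. Let $K$ be the subspace of $\ker(D_A-P(A))$ satisfying the point conditions. Then $\dim_{\mathbb C}K\ge n-rq=j+1$.

The fibre over $[A]$ is the common zero set in $\mathbb P(K)$ of $j$ polynomials of degree $r$. The boundary linearisation is invertible and block triangular, and its instanton block is invertible. So its complex linear spinor block is invertible too. The fibre is therefore finite and transversely cut out.

It follows that $\dim K=j+1$, and Bézout's theorem gives exactly $r^j$ points. Each has the sign and weight of $[A]$, up to one overall sign. The weighted count of $\partial\mathcal N$ is zero, so $r^jI_E(z)=0$. ∎

**Proof of Theorem B.** For $r=2$, condition (10) is vacuous. Choose $\xi_i=0$ when $w_i$ is odd and $\xi_i=\frac12$ when $w_i$ is even. Then (3) gives $n=N/4-\kappa>0$. ∎

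## 5. Balanced spin$^c$ structures

In higher rank, maximising the Dirac index need not give (10). For example, let $r=9$ and $w=(2,\dots,2)$. The maximising choice is $\xi_i=-5/18$. For $k=4$ and $u_i=1/9$, the left side of (10) equals $-4m/405$. The next lemma gives up part of the index in order to control $\langle\xi,u\rangle$.

**Lemma 5.1.** *There is $\xi\in v+(\frac12,\dots,\frac12)+\mathbb Z^m$ such that*
$$\frac m4-|\xi|^2\ge\operatorname{dist}(v,H)^2-\frac r2,\tag{11}$$
$$|\langle\xi,u\rangle|\le|u|^2+\frac r{16}\qquad\text{for all }k\in\mathbb Z,\ u\in H-kv.\tag{12}$$

*Proof.* Partition the coordinates into at most $r$ classes, according to $w_i\bmod r$. Consider one class, of size $t$. All sums below run over this class.

Let $\theta\in[0,1)$ be the common fractional part of $v_i+\frac12$, and let $e$ be an integer nearest to $t\theta$. Set $\xi_i=\theta-1$ for $e$ of the indices and $\xi_i=\theta$ for the rest. Then $S=\sum\xi_i=t\theta-e$ satisfies $|S|\le\frac12$. Moreover
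$$\sum\big(\tfrac14-\xi_i^2\big)=t\big(\theta-\tfrac12\big)^2+S(1-2\theta)\ge\sum\operatorname{dist}(v_i,\mathbb Z)^2-\tfrac12 .$$
Summing over the classes proves (11).

Within a class, the differences $u_i-u_{i'}$ are integers and $|\xi_i-\xi_{i'}|\le1$. Let $\bar u$ be the mean of the $u_i$. Since $|a|\le a^2$ for every integer $a$,
$$\begin{aligned}\Big|\sum\xi_iu_i-S\bar u\Big|&=\frac1{2t}\Big|\sum_{i,i'}(\xi_i-\xi_{i'})(u_i-u_{i'})\Big|\\&\le\frac1{2t}\sum_{i,i'}(u_i-u_{i'})^2=\sum u_i^2-t\bar u^2 .\end{aligned}$$
Also $\frac12|\bar u|-t\bar u^2\le\frac1{16}$. Thus $|\sum\xi_iu_i|\le\sum u_i^2+\frac1{16}$. Summing over the classes proves (12). ∎

**Proof of Theorem C.** The hypothesis makes $E$ subcritical. Choose $\xi$ as in Lemma 5.1. Taking $k=1$ in the definition of $\Delta$ gives $\frac r2\operatorname{dist}(v,H)^2\ge(r-1)\Delta$. So (3) and (11) give
$$n\ge(r-1)\Delta-\frac{r^2}4-\kappa>0.$$
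For $2\le k<r$, inequality (12) bounds the left side of (10) below by
$$\frac{2k-1}{2(r-k)}|u|^2-\frac r{16}\ \ge\ \frac{k(2k-1)}r\Delta-\frac r{16}\ \ge\ k^2(\kappa+b_1+r)-\frac r{16}.$$
This exceeds $2k\kappa+\frac{k^2}2b_1$, so Proposition 4.1 applies. ∎

## 6. Cyclic covers

Assume the hypotheses of Theorem A. Choose a surjection $\pi_1X\to\mathbb Z$, and let $\pi:X_p\to X$ be the associated cover with deck group $\Gamma=\mathbb Z/p$.

**Lemma 6.1.** *For every sufficiently large prime $p$, we have $b_1(X_p)=1$, $b^+(X_p)=0$ and $\Delta(\pi^*E)=p\,\Delta(E)$.*

*Proof.* For $\zeta\in\mathbb C^*$ let $\mathbb C_\zeta$ be the corresponding rank-one local system, and put $h^i(\zeta)=\dim H^i(X;\mathbb C_\zeta)$. In a finite cellular cochain complex,
$$h^1(\zeta)-h^0(\zeta)=\dim C^1-\dim C^0-\operatorname{rank}d^1(\zeta).$$
The left side is zero at $\zeta=1$. The entries of $d^1$ are Laurent polynomials, so its generic rank is at least its rank at $1$. Also $h^0(\zeta)=0$ for $\zeta\ne1$. Hence $h^1(\zeta)=0$ for all but finitely many $\zeta$.

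By duality, for large $p$ every nontrivial $p$th root of unity $\zeta$ has cohomology only in degree two. There $h^2(\zeta)$ equals the Euler characteristic of $X$, which is $m$. It follows that $b_1(X_p)=1$, and that $H^2(X_p;\mathbb C)$ is $m$ copies of the regular representation of $\Gamma$. The signature of $X_p$ is $-pm$, so $b^+(X_p)=0$.

By Donaldson's theorem, a generator of $\Gamma$ acts on the lattice $\mathbb Z^{pm}$ of $X_p$ by a signed permutation. It has odd order, so it sends no basis vector to its negative. It has trace zero, so it fixes no basis vector. After changing signs, the basis therefore consists of $m$ free orbits.

The orbit sums form an orthogonal basis of the invariant lattice, and each has squared length $p$. The pull-backs of the standard basis vectors of $H$ are invariant, orthogonal, and of squared length $p$. So they are the orbit sums, up to order and sign.

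In suitable coordinates, $\pi^*w$ is thus obtained by repeating each coordinate of $w$ exactly $p$ times. The formula for $\Delta$ follows. ∎

The next lemma is a Smith-theory argument. Analogous congruences are known for Seiberg–Witten invariants; see [Na] and the references there.

**Lemma 6.2.** *For every sufficiently large prime $p$,*
$$\lambda(X_p,\pi^*E)\equiv\pm\lambda(X,E)\pmod p .$$

*Proof.* Take $p>r$ as in Lemma 6.1, and use the pulled-back metric. On each manifold, $(F_A^+)_0$ is an oriented Fredholm section of index zero over $\mathcal B^*$. Its zero set consists of the projectively flat connections and is compact.

By (F2) and Chern–Weil, the zeros of small holonomy perturbations lie in any prescribed neighbourhood of this set. So $\lambda$ is the Euler number of the section near its zero set. It can equally be computed with small finite-rank perturbations there.

*The fixed set.* Let $\sigma$ generate $\Gamma$, and suppose it fixes $[A]\in\mathcal B^*(X_p)$. Then $g\sigma$ preserves $A$ for some gauge transformation $g$ of determinant one. By irreducibility, $(g\sigma)^p$ is an $r$th root of unity.

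Since $p$ is prime to $r$, there is a unique way to multiply $g$ by an $r$th root of unity so that $(g\sigma)^p=1$. Thus $A$ descends uniquely to a bundle on $X$ with determinant $\det E$ and $\kappa=0$, that is, to $E$.

The fixed set is therefore the open subset of $\mathcal B^*(X)$ consisting of connections with irreducible pull-back. By Lemmas 2.1 and 6.1, it contains all the projectively flat connections.

*The linearisation.* At a fixed point, the linearisation splits into isotypic parts. The invariant part is the linearisation on $X$. The other parts are the complex linear operators obtained by twisting with $\mathbb C_\zeta$, one for each conjugate pair of nontrivial $p$th roots of unity.

Each of these has index zero, because twisting by a flat line bundle does not change the index. Their determinant lines have complex orientations. The space of connections on $X$ is connected, so the orientations upstairs and downstairs agree up to one overall sign. The odd-order group $\Gamma$ preserves the orientation upstairs.

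*Equivariant perturbation.* Make three small equivariant finite-rank perturbations.

1. Make the section transverse on the fixed set, extending the perturbation by cut-off functions and averaging over $\Gamma$. The fixed zeros, counted within the fixed set, then give $\lambda(X,E)$.
2. Near each of these finitely many zeros, add a cut-off equivariant linear map which vanishes in the fixed directions and makes every nontrivial isotypic part invertible. This is possible because each part has index zero. Complex linear isomorphisms contribute positive signs. So the fixed zeros are now nondegenerate upstairs and contribute $\pm\lambda(X,E)$.
3. The remaining zeros form a compact set on which $\Gamma$ acts freely. Make them transverse by a perturbation pulled back from the quotient. They then contribute a multiple of $p$.

Adding the two contributions proves the lemma. ∎

**Proof of Theorem A.** For all large primes $p$, Lemma 6.1 gives $\Delta(\pi^*E)=p\Delta\ge r(1+r)$. Also $\kappa(\pi^*E)=0$ and $b_1(X_p)=1$. By Theorem C, $\lambda(X_p,\pi^*E)=0$. By Lemma 6.2, the integer $\lambda(X,E)$ is divisible by all large primes. Hence it is zero. ∎

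**Proof of Corollary D.** Assume that such a representation exists. Its flat bundle lifts to a Hermitian bundle $E$ with $c_1(E)=c$ and $\kappa=0$, and these data determine $E$.

At a projectively flat connection with holonomy $\rho$, the kernel of $d_A^*\oplus d_A^+$ is $H^1(\pi_1X;\operatorname{ad}\rho)=0$. The index is zero, so the unperturbed moduli space is regular and finite. By Theorem A it has an even number of points.

The conjugacy classes of representations are the orbits of $H^1(X;\mathbb Z/r)$, acting on this moduli space by tensoring with flat line bundles. That group has odd order, so every orbit has odd size. The number of orbits is therefore even. ∎

## References

[D] S. K. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987), 397–428.

[DX] A. Daemi and Y. Xie, *Sutured manifolds and polynomial invariants from higher rank bundles*, arXiv:1701.00571.

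[FKLM] P. Feehan, P. Kronheimer, T. Leness and T. Mrowka, *PU(2) monopoles and a conjecture of Mariño, Moore, and Peradze*, Math. Res. Lett. 6 (1999), 169–182.

[FL] P. Feehan and T. Leness, *PU(2) monopoles. II: Top-level Seiberg–Witten moduli spaces and Witten's conjecture in low degrees*, arXiv:dg-ga/9712005.

[K] P. B. Kronheimer, *Four-manifold invariants from higher-rank bundles*, J. Differential Geom. 70 (2005), 59–112.

[KM] P. B. Kronheimer and T. S. Mrowka, *Embedded surfaces and the structure of Donaldson's polynomial invariants*, J. Differential Geom. 41 (1995), 573–734.

[KMT] M. Kool, J. Manschot and R. P. Thomas, *A (−2)-shifted symplectic structure for the PU(r) monopole equations*, arXiv:2612.15810.

[LZ] A. Lobb and R. Zentner, *On Casson-type instanton moduli spaces over negative definite 4-manifolds*, Q. J. Math. 62, 433–450; arXiv:0802.4041.

[Na] N. Nakamura, *Mod p equality theorem for Seiberg–Witten invariants under $\mathbb Z_p$-actions*, arXiv:0905.3022.

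[T] A. Teleman, *Harmonic sections in sphere bundles, normal neighborhoods of reduction loci, and instanton moduli spaces on definite 4-manifolds*, arXiv:0704.2625.

[U1] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982), 31–42.

[U2] K. Uhlenbeck, *The Chern classes of Sobolev connections*, Comm. Math. Phys. 101 (1985), 449–457.

[Z1] R. Zentner, *A vanishing result for a Casson-type instanton invariant*, arXiv:0911.2772.

[Z2] R. Zentner, *PU(N) monopoles, higher rank instantons, and the monopole invariants*, arXiv:0803.0025; and *On higher rank instantons & the monopole cobordism program*, arXiv:0911.5146.
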